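# Polylogarithmic complexity in acoustic scattering by polygonal screens in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider scattering of a plane wave of wavenumber $k$ in $\mathbb R^3$ by a flat sound-soft or sound-hard polygonal screen whose edge directions differ by rational multiples of $\pi$. The screen need not be convex or connected. We construct a hybrid numerical-asymptotic space that approximates the boundary density to within $\varepsilon$ with a number of unknowns polynomial in $\log k$ and $\log(1/\varepsilon)$, uniformly in the direction of incidence. The approximation, and the far field in any direction, can be computed in a number of operations obeying the same bound. The proof builds on the Fourier representations and coercivity estimates of Ha-Duong and of Chandler-Wilde and Hewett.

## 1. Introduction

We study the cost of solving the Helmholtz equation $\Delta u+k^2u=0$ outside a flat screen $\Gamma$ in $\mathbb R^3$ when $k$ is large. We identify the plane $x_3=0$ containing $\Gamma$ with $\mathbb R^2$, and write $x=(x_1,x_2)$ and $\omega(\theta)=(\cos\theta,\sin\theta)$.

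**Definition 1.1.** A *rational polygonal screen* is a bounded Lipschitz open set $\Gamma\subset\mathbb R^2$ whose boundary consists of finitely many segments, each making an angle in $(\pi/q)\mathbb Z$ with the $x_1$-axis for some integer $q$. We take $q$ to be a multiple of $4$.

Examples are rectangles, regular polygons, rectilinear plates with holes, and the prefractals of the Koch snowflake and the Sierpinski carpet.

Let the incident wave be $e^{ik(d\cdot x+d_3x_3)}$, where $d\in\mathbb R^2$ and $|d|^2+d_3^2=1$. The scattered field is the single-layer potential of $-\phi$ if the screen is sound-soft, and the double-layer potential of $\psi$ if it is sound-hard. The densities $\phi\in\tilde H^{-1/2}(\Gamma)$ and $\psi\in\tilde H^{1/2}(\Gamma)$ are the unique solutions of

$$S_k\phi=e^{ikd\cdot x},\qquad T_k\psi=-ikd_3e^{ikd\cdot x}\qquad\text{on }\Gamma,\tag{1.1}$$

where $S_k$ and $T_k$ are the single-layer and hypersingular operators [6, §1]. The far-field patterns in a unit direction $(\zeta,\zeta_3)$ are respectively

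$$-\frac1{4\pi}\int_\Gamma e^{-ik\zeta\cdot x}\phi\,dx,\qquad -\frac{ik\zeta_3}{4\pi}\int_\Gamma e^{-ik\zeta\cdot x}\psi\,dx.\tag{1.2}$$

### 1.1. Main results and outline of the paper

The lines containing the edges of $\Gamma$ will be called *edge lines*. They cut $\Gamma$ into finitely many convex polygons, the *cells*. By a *side* we mean a side of a cell.

**Definition 1.2.** Let $p\ge1$ be an integer.

1. The *nodes* are the points of each side $\gamma$ at distance $2^{-l}|\gamma|$ from one of its endpoints, $0\le l\le p$. The set $\mathcal I_{p,j}$ consists of the images of the nodes under at most $j$ successive reflections in edge lines, and $\mathcal I_p:=\mathcal I_{p,p}$.
2. $\Theta_p\subset\mathbb R/2\pi\mathbb Z$ is the smallest set invariant under $\theta\mapsto-\theta$ and $\theta\mapsto\theta+\pi/q$ that contains $0$, the angles $\arccos(d\cdot\omega(l\pi/q))$ for $l\in\mathbb Z$, and the polar angles of all non-zero differences of points of $\mathcal I_p$. We put $\Theta_p^*:=\Theta_p\cup\{\theta\pm2^{-l}:\theta\in\Theta_p,\ 0\le l\le p\}$.
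3. The mesh $\mathcal M_p$ is obtained by cutting $\Gamma$ along the lines $(x-v)\cdot\omega(\theta)=0$ and $(x-v)\cdot\omega(\theta)=\pm2^l$, for $v\in\mathcal I_p$, $\theta\in\Theta_p^*$ and $|l|\le p$.
4. $V_p\subset L^2(\Gamma)$ is spanned by the functions $Pe^{ik\Psi}$, where $P$ is a piecewise polynomial of degree at most $p$ on $\mathcal M_p$ and $\Psi$ is one of
$$d\cdot x,\qquad \omega(\theta)\cdot x\ \ (\theta\in\Theta_p^*),\qquad \pm|x-v|\ \ (v\in\mathcal I_p).$$

The spaces $V_p$ increase with $p$. Neither the mesh nor the phases depend on $k$.

**Theorem 1.3.** *Let $\Gamma$ be a rational polygonal screen. There is a constant $A$, depending only on $\Gamma$, such that $\dim V_p\le Ap^A$ and, for all $k\ge1$, all incident directions and all $0<\varepsilon\le1$,*

$$\inf_{w\in V_p}\|\phi-w\|_{\tilde H^{-1/2}(\Gamma)}+\inf_{w\in V_p}\|\psi-w\|_{L^2(\Gamma)}\le\varepsilon\qquad\text{whenever }p\ge\log^A(4k/\varepsilon).$$

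**Corollary 1.4.** *Let $\phi_p\in V_p$ be the Galerkin solution of the first equation in (1.1), and let $N=\dim V_p$. There are $C,c,\sigma>0$, depending only on $\Gamma$, such that*

$$\|\phi-\phi_p\|_{\tilde H^{-1/2}(\Gamma)}\le Ck^C\exp(-cN^\sigma),\qquad k\ge1,\ p\ge1.$$

**Theorem 1.5.** *For each rational polygonal screen there are a constant $A$ and an algorithm with the following property. Given $k\ge1$, the incident direction and $0<\varepsilon\le1$, it computes approximations of $\phi$ and $\psi$ with the accuracy of Theorem 1.3, in a space $V_p$ with $p\le\log^A(4k/\varepsilon)$. Given also an observation direction, it computes the far fields (1.2) to within $\varepsilon$. It uses at most $\log^A(4k/\varepsilon)$ arithmetic operations, comparisons and evaluations of elementary functions.*

The errors are absolute, and grazing incidence is included. For instance, an error below $k^{-100}$ costs only a power of $\log k$.

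The closest earlier result is two-dimensional. For collinear sound-soft segments, Hewett, Langdon and Chandler-Wilde [13] proved exponential convergence of a hybrid numerical-asymptotic (HNA) method, with $O(\log^2k)$ unknowns at fixed accuracy. See [14] for convex polygons and [9] for a fast implementation. In three dimensions, HNA spaces for rectangular screens were proposed and tested numerically in [5, §7.6] and [11], and smooth convex bodies were considered in [8]. We know of no earlier bound polylogarithmic in $k/\varepsilon$ for a three-dimensional scatterer with edges and vertices.

After preliminaries in §2, the proof has four parts.

- In §3 we show that a Calderón-preconditioned iteration for a regularisation of (1.1) converges in polylogarithmically many steps.
- In §4 we reduce the iterates to a recursion for functions on the sides.
- In §5 we find a class of Fourier representations that this recursion preserves. This is the central step.
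- In §6 we convert these representations into elements of $V_p$ and count operations.

Several ingredients are borrowed. The quadrant property of the symbols comes from [6, 10]. Calderón preconditioning on screens is studied in [4, 18], and Lemma 3.2 adapts the argument of Helson and Szegő [12]. The rational approximation in §4 is sinc quadrature as in [3], and §6 uses steepest descent as in [15]. The counting of images goes back to the unfolding of rational billiards [23]. A different edge formulation of diffraction by plates is given in [1].

### 1.2. Motivation

One stated purpose of the estimates in [6] is the analysis of methods whose size grows only very slowly with frequency. Coercivity makes the sound-soft Galerkin method quasi-optimal on every subspace, up to a factor $O(k^{1/2})$. What was missing in three dimensions is a small subspace that provably contains a good approximation.

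On a two-dimensional screen all diffracted waves have one of two phases. On a polygonal screen, rays are diffracted at vertices and reflected repeatedly by edges [16]. The resulting transition regions overlap, and at a fixed frequency there is no known way to sum the ray expansions with a controlled error. Even a single vertex is a difficult canonical problem [2]. Our argument needs neither ray expansions nor canonical solutions.

## 2. Preliminaries

Throughout, $C$ and $c$ denote positive constants depending only on $\Gamma$, and $X\lesssim Y$ means $X\le Ck^CY$. A quantity is *moderate* if it is at most $\log^C(4k/\varepsilon)$, and *tame* if its modulus is at most $\exp(\log^C(4k/\varepsilon))$. A moderate power of a tame number is tame. A *tame combination* is a linear combination with moderately many terms and tame coefficients.

### 2.1. Sobolev spaces and boundary integral operators

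The space $H^s(\Gamma)$ consists of restrictions of elements of $H^s(\mathbb R^2)$, and $\tilde H^s(\Gamma)$ is the closure of $C_0^\infty(\Gamma)$ in $H^s(\mathbb R^2)$. Functions on $\Gamma$ are extended by zero. We use the same symbol for a Fourier multiplier and the operator it defines, and $(\cdot,\cdot)$ denotes the $L^2$ pairing.

By [6, Theorem 3.1], $S_k$ and $T_k$ are the restrictions to $\Gamma$ of $\frac12\Lambda^{-1}$ and $-\frac12\Lambda$, where $\Lambda=(|\xi|^2-k^2-i0)^{1/2}$. In the norms with weight $(k^2+|\xi|^2)^s$, [6, Theorems 1.6, 1.7 and 1.9] give

$$|(S_kf,f')|\le Ck^{1/2}\|f\|_{-1/2}\|f'\|_{-1/2},\quad |(S_kf,f)|\ge2^{-3/2}\|f\|^2_{-1/2},\quad |(T_kf,f)|\ge ck^{-2/3}\|f\|_{1/2}^2.\tag{2.1}$$

Powers of $k$ are harmless here, so we use the standard Sobolev norms from now on. Let $\phi_\pm\in\tilde H^{\pm1/2}(\Gamma)$ solve $\Lambda^{\pm1}\phi_\pm=e^{ikd\cdot x}$ on $\Gamma$. Then $\phi=2\phi_-$ and $\psi=2ikd_3\phi_+$.

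For $|t|<1/2$, the indicator of a half-plane is a bounded multiplier on $H^t(\mathbb R^2)$. By triangulation so is $1_\Gamma$, with a bound unaffected by dilation of $\Gamma$. Multiplication by $1_\Gamma$ is the identity on $\tilde H^t(\Gamma)$ and annihilates distributions that vanish in $\Gamma$. See [17, Chapter 3] for these facts and for the trace theorem.

**Lemma 2.1.** *There is $s_*\in(0,1/2)$, depending only on $\Gamma$, such that $\|\phi_\pm\|_{H^{\pm1/2+s_*}}\lesssim1$.*

*Proof.* The bound without $s_*$ follows from (2.1). Let $J=(1+|\xi|^2)^{1/2}$. The maps $J^{\pm1}:\tilde H^t(\Gamma)\to H^{t\mp1}(\Gamma)$ are bounded for all $t$ and invertible for $t=\pm1/2$. Both families of spaces are interpolation scales [7, §4]. By Šneĭberg's theorem [20], invertibility on such scales is an open condition in $t$, so it holds at $t=\pm1/2+s_*$ for some $s_*\in(0,1/2)$.

On $\Gamma$ we have

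$$J^{\pm1}\phi_\pm=e^{ikd\cdot x}+(J^{\pm1}-\Lambda^{\pm1})\phi_\pm.$$

The symbol $J-\Lambda$ is $O(k)$. The symbol $J^{-1}-\Lambda^{-1}$ is $O(k^2|\xi|^{-3})$ for $|\xi|>2k$. On $|\xi|<2k$ its $L^1$ norm is $\lesssim1$, and $|\hat\phi_-|\lesssim1$ there. So the right-hand side has norm $\lesssim1$ in $H^{1/2}(\Gamma)$ for the plus sign and in $H^1(\Gamma)$ for the minus sign. The result follows by uniqueness at $t=\pm1/2$. ∎

### 2.2. The dimension of $V_p$

The following lemma is where rationality matters most.

**Lemma 2.2.** *The sizes of $\mathcal I_p$, $\Theta_p^*$ and $\mathcal M_p$, and the dimension of $V_p$, are at most $Cp^C$.*

*Proof.* The linear parts of the reflections generate a finite dihedral group. A product of at most $p$ reflections therefore has one of finitely many linear parts, and its translation part is a sum of at most $p$ vectors from a fixed finite set. There are at most $Cp^C$ such sums, and there are $O(p)$ nodes. The other bounds follow, since $n$ lines cut the plane into $O(n^2)$ regions. ∎

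### 2.3. Scaling and approximation

From now until the proof of Corollary 1.4 we replace $x$ by $kx$. The wavenumber becomes $1$, while $\Gamma$, $\mathcal I_p$ and $\mathcal M_p$ are dilated by the factor $k$. We keep their names. Norms and densities change by at most powers of $k$, which can be absorbed into $\varepsilon$. It thus suffices to approximate the solutions of $\Lambda^{\pm1}\phi_\pm=g$ on $\Gamma$, where

$$g=1_\Gamma e^{id\cdot x},\qquad \lambda=|\xi|^2-1,\qquad \Lambda=(\lambda-i0)^{1/2}.$$

We use three standard facts.

**(A1)** Suppose that $f$ is holomorphic and bounded by $B$ within distance $c|J|$ of an interval $J$. Then its Chebyshev interpolant of degree $n$ on $J$ has error at most $CBe^{-c'n}$. The analogous statement holds on rectangles [21].

**(A2)** Suppose that $f$ is holomorphic for $|\operatorname{Im}t|<\rho\le1$, with $|f|\le Be^{-|\operatorname{Re}t|/2}$. Then the trapezoidal rule for $\int_{\mathbb R}f$, with step $\rho/Q$ and any offset, truncated to $|t|\le Q$, has error at most $CBe^{-cQ}$ [22].

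**(A3)** (Koebe [19].) If $f$ is univalent on the disc of radius $\rho$ about $z$, its image contains the disc of radius $\rho|f'(z)|/4$ about $f(z)$. On the concentric disc of radius $\rho/2$, $|f'|$ varies by at most an absolute factor.

## 3. $k$-explicit analysis of a Calderón iteration

For $0<\delta\le1/10$ put

$$\Lambda_\delta:=(\lambda-i\delta)^{1/2}(1+i\delta\lambda)^{-1/2},$$

with principal roots. Since $\operatorname{Im}\Lambda_\delta^2<0$ and $|\Lambda_\delta|^4=(\lambda^2+\delta^2)/(1+\delta^2\lambda^2)$, we have

$$-\tfrac\pi2<\arg\Lambda_\delta<0,\qquad \delta\le|\Lambda_\delta|^2\le\delta^{-1},\qquad c\min(|\lambda|,\delta^{-1})\le|\Lambda_\delta|^2\le C(1+|\xi|^2).\tag{3.1}$$

Define $A_\pm:=1_\Gamma\Lambda_\delta^{\pm1}$ on $L^2(\Gamma)$. Define also $\|f\|_\pm^2:=\int|\Lambda_\delta|^{\pm1}|\hat f|^2\,d\xi$, with the unitary Fourier transform. The number $(A_-f,f)$ lies in the closed first quadrant and $(A_+f,f)$ lies in the closed fourth quadrant. Moreover

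$$|(A_\pm f,f)|\ge2^{-1/2}\|f\|_\pm^2,\qquad |(f,f')|\le\|f\|_+\|f'\|_-.\tag{3.2}$$

Hence $A_\pm$ is invertible, with $\|A_\pm^{-1}f\|_\pm\le\sqrt2\,\|f\|_\mp$.

**Lemma 3.1.** $\ \|\phi_--A_-^{-1}g\|_{H^{-1/2}}+\|\phi_+-A_+^{-1}g\|_{L^2}\lesssim\delta^{s_*/8}$.

*Proof.* Let $\Pi$ be the Fourier cutoff to $|\xi|\le\delta^{-1/4}$.

(i) Put $F=\phi_-$ and $F_1=1_\Gamma\Pi F$. Since $F-F_1=1_\Gamma(F-\Pi F)$ and $1_\Gamma$ is bounded on $H^{-1/2+s_*/2}$, Lemma 2.1 gives

$$\|F-F_1\|_{H^{-1/2}}\lesssim\delta^{s_*/8},\qquad \|F_1\|_{L^2}\lesssim\delta^{-1/8}.\tag{3.3}$$

Let $u=A_-^{-1}g-F_1$. By (3.1), $\|u\|_{H^{-1/2}}\le C\|u\|_-$. We have

$$(A_-u,u)=(\Lambda^{-1}(F-F_1),u)+((\Lambda^{-1}-\Lambda_\delta^{-1})F_1,u).$$

The first term is $\lesssim\delta^{s_*/8}\|u\|_-$ by (2.1). We write the second as an integral in $\xi$ and split it.

Where $|\lambda|\ge\delta^{1/2}$,

$$|\Lambda_\delta/\Lambda-1|\le C\min(1,\delta/|\lambda|+\delta|\lambda|)\le C\delta^{1/4}|\Lambda_\delta|^{1/2}.$$

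So this region contributes at most $C\delta^{1/4}\|F_1\|_{L^2}\|u\|_-$.

Where $|\lambda|<\delta^{1/2}$, both symbols are $O(|\lambda|^{-1/2})$, whose integral over the region is $O(\delta^{1/4})$. Because the functions are supported in $\overline\Gamma$, we have $|\hat F_1|\lesssim\|F_1\|_{L^2}$ and $|\hat u|\lesssim\|u\|_{H^{-1/2}}$ there.

The second term is therefore $\lesssim\delta^{1/8}\|u\|_-$. Now (3.2) gives $\|u\|_-\lesssim\delta^{s_*/8}$, and (3.3) completes this case.

(ii) Let $G$ be $e^{id\cdot x}$ times a smooth cutoff equal to $1$ on $\Gamma$, with $\|G\|_{L^2}\lesssim1$. Then $F=\Lambda\phi_+-G$ vanishes in $\Gamma$, and (3.3) holds with $F_1=(1-1_\Gamma)\Pi F$. Put $u=\phi_+-A_+^{-1}g$ and $B=(1+i\delta\lambda)^{-1/2}$.

Since $|\hat u|\le Ck\|u\|_{L^2}$, at least half of $\|u\|_{L^2}^2$ comes from the region $|\lambda|\ge ck^{-2}$. Hence $\|u\|_{L^2}\lesssim\|u\|_+$. As $(F_1,u)=0$,

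$$(A_+u,u)=(B(F-F_1),u)+((B-1)(F_1+G),u)+((\Lambda_\delta-B\Lambda)\phi_+,u).$$

We estimate the three terms using, in turn,

$$(1+|\xi|)|B|^2\le C(1+|\Lambda_\delta|),\qquad |B-1|\le C\delta^{1/4}|\Lambda_\delta|^{1/2},\qquad |\Lambda_\delta-B\Lambda|\le\delta^{1/2}.$$

Each term is $\lesssim\delta^{s_*/8}\|u\|_+$, and (3.2) finishes the proof. ∎

The function $1_\Gamma$ is not a multiplier on $H^{\pm1/2}$. The next lemma shows that, in the regularised norms, the loss is only logarithmic and does not depend on $k$.

**Lemma 3.2.** *With $b:=C\log^3(1/\delta)\ge1$, we have $\|1_\Gamma f\|_\pm\le b\|f\|_\pm$ for all $f\in L^2(\mathbb R^2)$.*

*Proof.* By duality we need only treat the plus sign. The indicator of a triangle is a product of three half-plane indicators, and the norm is invariant under rigid motions. So it suffices to bound multiplication by $1_{\{x_2<0\}}$ by $2\log(1/\delta)$. For fixed $\xi_1$, this operator is the projection $u\mapsto u_+$ onto the Hardy space of the upper half-plane in the variable $y=\xi_2$.

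Choose $a_1,a_2$ in the open first quadrant with $a_1^2=1-\xi_1^2+i\delta$ and $a_2^2=1-\xi_1^2+i/\delta$. Put

$$Q_l(y)=(y-\overline{a_l})(y+a_l)=y^2-|a_l|^2+2iy\operatorname{Im}a_l.$$

The zeros of $Q_l$ lie in the lower half-plane, and $|\Lambda_\delta|^2=|Q_1/(\delta Q_2)|$ for real $y$. The values $Q_1(y)$ and $Q_2(y)$ are both in the upper half-plane for $y>0$, both in the lower half-plane for $y<0$, and both negative for $y=0$. Thus $|\arg(Q_1/Q_2)|<\pi$ on $\mathbb R$.

Let $\theta=1-1/\log(1/\delta)$. The function $W=(Q_1/(\delta Q_2))^{\theta/2}$ is bounded and holomorphic in the upper half-plane, with $|\arg W|\le\theta\pi/2$ on $\mathbb R$. Since $Wu_+$ is orthogonal to $u-u_+$,

$$\cos\frac{\theta\pi}2\int|W||u_+|^2\le\operatorname{Re}\int Wu_+\bar u\le\Big(\int|W||u_+|^2\Big)^{1/2}\Big(\int|W||u|^2\Big)^{1/2}.$$

Finally $\cos(\theta\pi/2)\ge1-\theta$, and $|\Lambda_\delta|/|W|\in[e^{-1/2},e^{1/2}]$ by (3.1). Integration over $\xi_1$ gives the claim. ∎

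**Proposition 3.3.** *Let $K=A_+A_-$ and $r(z)=1-\zeta+\zeta^2$, where $\zeta=z/(16b^2)$. In the operator norm induced by $\|\cdot\|_-$ on $L^2(\Gamma)$,*

$$\|r(K)^j\|\le Cb^6\exp(-cj/b^4),\qquad j\ge1.$$

*Proof.* Lemma 3.2 and (3.2) give $\|K\|\le b^2$ and $\|K^{-1}\|\le2$.

Let $\operatorname{Re}z<0$, and write $K-z=A_+(A_--zA_+^{-1})$. Both $(A_-f,f)$ and $(A_+^{-1}f,f)$ lie in the closed first quadrant. The angle between $(A_-f,f)$ and $-z(A_+^{-1}f,f)$ is therefore at most $\pi/2+|\arg(-z)|$, so

$$|((A_--zA_+^{-1})f,f)|\ge\frac{|\operatorname{Re}z|}{|z|}\,|(A_-f,f)|.$$

By the Lax–Milgram lemma, $\|(K-z)^{-1}\|\le2|z|/|\operatorname{Re}z|$.

It follows that the spectrum of $K$ lies in the interior of

$$\{z:\ 1/4\le|z|\le2b^2,\ \operatorname{Re}z\ge-2^{-10}b^{-2}\},$$

and that the resolvent is $O(b^4)$ on the boundary of this set. On the set we have $c/b^2\le|\zeta|\le1/8$ and $\operatorname{Re}\zeta\ge-|\zeta|^2/4$. Hence

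$$|r(z)|^2=\frac{|1+\zeta^3|^2}{|1+\zeta|^2}\le\frac{1+|\zeta|^2/3}{1+|\zeta|^2/2}\le1-\frac c{b^4}.$$

The result follows from the Cauchy integral formula for $r(K)^j$. ∎

Now $(1-r(z)^j)/z$ is a polynomial, and its value at $K$ is $K^{-1}(I-r(K)^j)$. Also $A_-^{-1}=K^{-1}A_+$ and $A_+^{-1}=A_-K^{-1}$. We fix $\delta=c(\varepsilon/k)^C$ using Lemma 3.1, so that $b$ is moderate, and then take $j$ moderate and large enough. This proves the following.

**Corollary 3.4.** *There is a moderate integer $m$ such that $\phi_\pm$ is within $\varepsilon/4$, in the norm of Lemma 3.1, of a tame combination of the functions*

$$A_\mp g,\quad A_\pm A_\mp g,\quad A_\mp A_\pm A_\mp g,\ \dots$$

*with at most $m$ factors.*

This section has not used the rationality of the angles.

## 4. Reduction to the sides

Fix one of the two signs in Corollary 3.4. We first replace each factor by a rational multiplier. The number $\zeta=i\Lambda_\delta^2=(\delta+i\lambda)/(1+i\delta\lambda)$ has positive real part, and

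$$\zeta^{-1/2}=\frac2\pi\int_{\mathbb R}\frac{e^y\,dy}{e^{2y}+\zeta},\qquad \zeta^{1/2}=\zeta\cdot\zeta^{-1/2}.$$

In the $j$th factor we use the trapezoidal rule with nodes $(l+j/(2m))/n_0$, $|l|\le n_0^2$. By (A2), the resulting rational function $R_j(\lambda)$ differs from the required symbol $\Lambda_\delta^{\pm1}$ by at most $C\delta^{-2}e^{-cn_0}$.

A node $y$ produces a simple pole at $\lambda=i\mu$, where

$$\mu=\frac{e^{2y}+\delta}{1+\delta e^{2y}}\in[\delta,1/\delta].$$

Thus, for moderate $n_0$, $R_j$ is a tame combination of $1$ and the resolvents $G_\mu:=(\lambda-i\mu)^{-1}$. The offsets ensure that the poles of $R_1,\dots,R_m$ and the real number $|d|^2-1$ are all distinct, and that the reciprocals of their differences are tame.

Define $w_0=g$ and $w_j=1_\Gamma R_jw_{j-1}$. Since $\|A_\pm\|_{L^2\to L^2}\le\delta^{-1/2}$, a moderate $n_0$ ensures that

$$\phi_\pm\text{ is within }\varepsilon/2\text{ of a tame combination of }w_1,\dots,w_m.\tag{4.1}$$

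A *frame* for a side $\gamma$ is a Cartesian coordinate system, of either orientation, in which $\gamma$ lies on the axis $x_2=0$. For a function $f$ on this axis we write $\hat f(\tau)=\int e^{-i\tau x_1}f\,dx_1$. A *potential* of $f$ is a function $h=DG_\mu(f\,dx_1)$, where $D$ is the identity or a first derivative in a unit direction.

Every cell $\Omega'$ lies on one side of the axis, and we choose the frame so that $x_2>0$ on $\Omega'$. Then

$$h(x)=\int_{\mathbb R}a(\tau)\hat f(\tau)e^{i(\tau x_1+Zx_2)}\,d\tau,\qquad Z=(1-\tau^2+i\mu)^{1/2},\tag{4.2}$$

where $a$ is a combination of $1$, $1/Z$ and $\tau/Z$ with bounded coefficients. A *transfer operator* $\mathcal T$ maps $f$ to the trace of $h|_{\Omega'}$ on a side $\gamma'$ of $\Omega'$, extended by zero to the line of $\gamma'$.

**Lemma 4.1.** *For $1/8\le s\le1/4$, the maps $f\mapsto h$ from $H^s(\mathbb R)$ to $H^{s+1/2}(\Omega')$, and $\mathcal T$ from $H^s(\mathbb R)$ to $H^s(\mathbb R)$, have norm at most $C\delta^{-C}$.*

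*Proof.* We have $|a|\le C\delta^{-1/2}$ and $c\delta(1+|\tau|)\le\operatorname{Im}Z\le|Z|\le C\delta^{-1/2}(1+|\tau|)$. By Plancherel's theorem, (4.2) maps $H^{-1/2}(\mathbb R)$ to $L^2$ of the half-plane, and $H^{1/2}(\mathbb R)$ to $H^1$ of the half-plane, with norms at most $C\delta^{-C}$. Now interpolate, extend evenly in $x_2$, take the trace on the line of $\gamma'$, and multiply by $1_{\gamma'}$. ∎

**Lemma 4.2.** *There are lists $\mathbf f_0,\dots,\mathbf f_m$, each consisting of moderately many $H^{1/4}$ functions supported on sides, with the following properties.*

1. *Each entry of $\mathbf f_0$ is a bounded multiple of $e^{id\cdot x}$ restricted to a side.*
2. *Each entry of $\mathbf f_j$ is a tame combination of entries of $\mathbf f_{j-1}$ and their images under transfer operators.*
3. *On each cell, $w_j$ is a tame combination of $e^{id\cdot x}$ and potentials of entries of $\mathbf f_0,\dots,\mathbf f_{j-1}$.*

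*Proof.* We show by induction that $w_j$ is a sum of terms $1_\Omega h$, one for each cell $\Omega$ and each number $\lambda'$ that is either $|d|^2-1$ or a pole of one of $R_1,\dots,R_j$. Here $h\in H^{7/4}(\Omega)$ and $-\Delta h=(1+\lambda')h$. The list $\mathbf f_j$ consists of the traces of all these functions $h$ and their first derivatives on the sides of their cells.

Put $w=1_\Omega h$ and $W=1_\Omega\nabla h$. By Green's formula, the distributions

$$\nabla w-W,\qquad \operatorname{div}W+(1+\lambda')w,\qquad \operatorname{curl}W$$

are measures on $\partial\Omega$ whose densities on each side are linear combinations of these traces. We have $\Delta w=\operatorname{div}\nabla w$ and $\Delta W=\nabla\operatorname{div}W+\nabla^\perp\operatorname{curl}W$. It follows that $(\lambda-\lambda')w$ and $(\lambda-\lambda')W$ are tame combinations of such measures and their first derivatives.

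For a pole $i\mu$ of $R_{j+1}$ we have

$$G_\mu w=\frac{w-G_\mu(\lambda-\lambda')w}{\lambda'-i\mu},$$

and likewise for $W$. Also $\nabla G_\mu w=G_\mu W+G_\mu(\nabla w-W)$. So on each cell

$$G_\mu w=(\lambda'-i\mu)^{-1}w+h',$$

where $-\Delta h'=(1+i\mu)h'$, and both $h'$ and $\nabla h'$ are tame combinations of potentials of the traces. By Lemma 4.1, $h'\in H^{7/4}$ on the cell.

Applying $1_\Gamma R_{j+1}$ therefore multiplies each old term by the tame number $R_{j+1}(\lambda')$, and adds one term per cell for each new pole. This completes the induction and gives all three properties. ∎

## 5. Fourier representations for the data on the sides

We use three more parameters, chosen in this order: a tolerance $\eta\le1$ with $1/\eta$ tame, a moderate integer $n\ge2m$, and a tame number $M\ge1$.

### 5.1. The amplitudes and their domains

By its symmetries, the set $\Theta=\Theta_n$ is the same in every frame. Put $\Sigma=\{\cos\theta:\theta\in\Theta\}$, which contains $\pm1$. We parametrise each component $I$ of $\mathbb R\setminus\Sigma$ by $z\in\mathbb R$ as follows.

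- If $I$ is bounded, it corresponds to consecutive points $\theta_1<\theta_2$ of $\Theta\cap[0,\pi]$. We set
$$\theta_I(z)=\frac{\theta_1+\theta_2e^z}{1+e^z},\qquad \tau_I=\cos\theta_I,\qquad \xi_I=\omega(\theta_I).$$
- If $I$ is unbounded, we set $\tau_I(z)=\pm(1+e^z)$ and $\xi_I=(\tau_I,0)$.

We call $I$ *long* if it is unbounded or if $\theta_2-\theta_1\ge1/M$. On $I$ we regard $Z$ as a function of $z$, and we define $\nu$ by

$$e^{i(\tau x_1+Zx_2)}=e^{ix\cdot\xi_I}e^{-\nu x_2}.$$

Explicitly, $\nu=\mu/(Z+\sin\theta_I)$ if $I$ is bounded, and $\nu=-iZ$ otherwise.

**Lemma 5.1.** *There is $\kappa\in(0,\pi/16)$, depending only on $q$, such that the following hold for all components $I,I'$ and all $z,z'$ with $|\operatorname{Im}z|,|\operatorname{Im}z'|\le\kappa$.*

*(a) If $|\operatorname{Im}z|\ge|\operatorname{Im}z'|+\rho$, then $|\tau_I(z)-\tau_{I'}(z')|\ge\rho|\tau_I'(z)|/4$. Also $\operatorname{dist}(\tau_I(z),\Sigma)\ge c|\tau_I'(z)|$. If $I$ is long, then $|\tau_I'(z)|\ge cM^{-2}e^{-2|\operatorname{Re}z|}$.*

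*(b) $Z$ and $\nu$ are holomorphic in $z$, with $|Z|^2\ge(|1-\tau_I^2|+\delta)/2$ and $|\arg\nu|\le\pi/4$.*

*(c) If $v,v'\in\mathcal I_n$, then $|e^{i(v'-v)\cdot\xi_I(z)}|\le1$ throughout the upper half or throughout the lower half of the strip.*

*(d) If $I$ is unbounded and $\alpha\in(0,\pi)$ is a multiple of $\pi/q$, then*

$$|\tau_I(z)\cos\alpha+Z(z)\sin\alpha-\tau_{I'}(z')|\ge c\delta^{1/2}.$$

*Proof.* For $|\operatorname{Im}z|<\pi/4$, the function $\theta_I$ is univalent and its values satisfy

$$\theta_1<\operatorname{Re}\theta<\theta_2,\qquad |\operatorname{Im}\theta|<\min(\operatorname{Re}\theta-\theta_1,\ \theta_2-\operatorname{Re}\theta).$$

The cosine is injective on $0<\operatorname{Re}\theta<\pi$. Moreover $|\operatorname{Re}\cos\theta|<1$ on the above set, because $\cos t\cosh t<1$ for $0<t\le\pi/2$. For unbounded $I$ we have $|\operatorname{Re}\tau_I|>1$. So the maps $\tau_I$ are univalent on this strip, their images are disjoint, and they omit $\Sigma$.

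The first two claims of (a) now follow from (A3). The third holds because, for bounded $I$, both $|\theta_I'|$ and $|\sin\theta_I|$ are at least $c(\theta_2-\theta_1)e^{-|\operatorname{Re}z|}$. Since $\tau_I$ is real on $\mathbb R$, (A3) also gives

$$|\operatorname{Im}\tau_I(z)|\le C_0\kappa\operatorname{dist}(\tau_I(z),\Sigma),\tag{5.1}$$

with an absolute constant $C_0$.

By (5.1), the argument of $1-\tau_I^2$ is within $O(\kappa)$ of $0$ if $I$ is bounded, and within $O(\kappa)$ of $\pi$ otherwise. So $\arg Z$ lies in $[-O(\kappa),\pi/4]$ or in $[\pi/4,\pi/2+O(\kappa)]$ respectively. This gives (b) for small $\kappa$.

Part (c) is clear if $I$ is unbounded or $v=v'$. Otherwise write $v'-v=r\omega(\vartheta)$, where $\vartheta\in\Theta$. Then

$$\operatorname{Im}\big((v'-v)\cdot\omega(\theta)\big)=-r\sin(\operatorname{Re}\theta-\vartheta)\sinh(\operatorname{Im}\theta).$$

The sine has constant sign for $\theta_1<\operatorname{Re}\theta<\theta_2$, and $\operatorname{Im}\theta_I(z)$ has the sign of $\operatorname{Im}z$.

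For (d), put $Y=\tau_I\cos\alpha+Z\sin\alpha$. By (b), $|e^z|\le|\tau_I^2-1|^{1/2}\le\sqrt2|Z|$. Hence $Y$ is within $3|Z|$ of one of the points $\pm\cos\alpha\in\Sigma$. For small $\kappa$ we also have $\operatorname{Im}Y\ge c_q|Z|$, where $c_q=\frac12\sin(\pi/q)$. A point within $c_q|Z|/2$ of $Y$ thus has imaginary part at least $c_q|Z|/2$ and lies within $4|Z|$ of $\Sigma$. By (5.1) it cannot be $\tau_{I'}(z')$ if $\kappa<c_q/(8C_0)$. ∎

For $F$ holomorphic in a strip, write

$$\|F\|_{\kappa',\beta}:=\sup_{|\operatorname{Im}z|<\kappa'}e^{\beta|\operatorname{Re}z|}|F(z)|.$$

Put $\kappa_j=\kappa(1-j/(2m))$ for $0\le j\le m$.

**Definition 5.2.** A function $f$ on a side has *type $j$* and *size at most $B$* if, in every frame and on every long interval $I$,

$$\hat f(\tau_I(z))=\sum_{v\in\mathcal I_{n,2j}}e^{-iv\cdot\xi_I(z)}F_{I,v}(z),\qquad \|F_{I,v}\|_{\kappa_j,-2}\le B.\tag{5.2}$$

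We call the functions $F_{I,v}$ *amplitudes*. No relation between amplitudes on different intervals is required.

The form (5.2) is unaffected by translating the frame along the axis or reversing $x_1$. Reversing $x_2$ replaces each $v$ by its mirror image in the axis. So a representation in one frame yields one in every frame, at the cost of one reflection.

The entries of $\mathbf f_0$ have type $0$ and tame size. Indeed, up to a constant factor, the transform of such an entry on $(t_1,t_2)$ is

$$\frac{e^{it_2(\tau_0-\tau)}-e^{it_1(\tau_0-\tau)}}{i(\tau_0-\tau)}.$$

Here $\tau_0$, the tangential component of $d$, belongs to $\Sigma$, so Lemma 5.1(a) applies.

### 5.2. Modified transfer operators

Define a cutoff $\chi$ on $\mathbb R$ by $\chi(\tau_I(z))=\exp(-M^{-1}\cosh z)$ on long intervals, and $\chi=0$ elsewhere. Then $0\le\chi\le1$. For $|\operatorname{Im}z|\le\kappa$,

$$|\exp(-M^{-1}\cosh z)|\le\exp\big(-e^{|\operatorname{Re}z|}/(4M)\big)\le(4M\beta)^\beta e^{-\beta|\operatorname{Re}z|},\qquad\beta\ge1.\tag{5.3}$$

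In the frame of (4.2), parametrise the target side $\gamma'$ as $x=y+t\omega(\alpha)$, $0<t<|\gamma'|$. We can arrange that $\alpha\in[0,\pi)$. It is a multiple of $\pi/q$, and $y_2\ge0$. The intervals $2^{-l-1}|\gamma'|<t<2^{-l}|\gamma'|$, $0\le l<n$, will be called *panels*. Their endpoints are nodes.

We define $\tilde{\mathcal T}$ by making two changes in $\mathcal T$.

1. We insert the factor $\chi(\tau)$ in (4.2).
2. For $|\tau|<1$, we replace the factor $e^{-\nu t\sin\alpha}$ by its Chebyshev interpolant of degree $n$ in $t$ on each panel, and by zero off the panels.

Put $s_j=1/4-j/(8m)$.

**Lemma 5.3.** *Given $\eta$, we can choose $n$ moderate and then $M$ tame so that, for $0\le j<m$ and $f$ supported on a side,*

$$\|(\mathcal T-\tilde{\mathcal T})f\|_{H^{s_{j+1}}}\le\eta\|f\|_{H^{s_j}}.$$

*Moreover, inserting $\chi$ in (4.2) changes $h$ by at most $\eta\|f\|_{H^{s_j}}$ in $L^2(\Omega')$.*

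*Proof.* Consider change 2 first, for fixed real $\tau$. By Lemma 5.1(b), $|e^{-\nu t\sin\alpha}|\le1$ for $|\arg t|\le\pi/4$. Let $u(t)$ be the error made in this factor, multiplied by $e^{ix\cdot\xi_I}$. By (A1), $\|u\|_{L^1}\lesssim e^{-cn}$.

The total variation of $u$ is $\lesssim n^2$. This is because $e^{-\nu t\sin\alpha}$ has variation at most $\sqrt2$ on $t>0$, and a bounded polynomial of degree $n$ has variation $O(n)$ on its panel. Hence $|\hat u(\sigma)|\lesssim\min(e^{-cn},n^2/|\sigma|)$, which gives $\|u\|_{H^{1/4}}\lesssim e^{-c'n}$.

Also $|\chi a\hat f|\lesssim\delta^{-1/2}\|f\|_{L^2}$. So change 2 contributes at most $\frac\eta2\|f\|_{L^2}$ for a moderate $n$, independently of $M$.

Now fix $n$. By Lemma 2.2, $\#\Theta$ is moderate. We have $1-\chi\le M^{-1/2}$ except where $|\tau|\ge M^{1/2}$ and on a set of measure at most $C\#\Theta\,M^{-1/2}$. On the latter set we use $|\hat f|\lesssim\|f\|_{L^2}$. This gives

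$$\|(1-\chi)f\|_{H^{s_{j+1}}}\lesssim\big((\#\Theta)^{1/2}M^{-1/4}+M^{-1/(16m)}\big)\|f\|_{H^{s_j}}.$$

By Lemma 4.1, a tame $M$ suffices. We also require $C\#\Theta\,M^{-1/2}\le\eta$. ∎

### 5.3. Invariance of the representation

**Proposition 5.4.** *If $f$ has type $j<m$ and size at most $B$, then $\tilde{\mathcal T}f$ has type $j+1$ and size at most $B_0B$. The number $B_0$ is tame and independent of $f$ and $j$.*

*Proof.* Put $\rho=\kappa/(2m(n+3))$, so that $\kappa_j-\kappa_{j+1}=(n+3)\rho$. Insert (5.2) into the definition of $\tilde{\mathcal T}$, writing the interpolants in Lagrange form. We obtain moderately many terms, which we treat in two cases.

*Case 1: $I$ is bounded or $\alpha=0$.* The term has the form

$$1_J(t)P(t)U(t),\qquad U=\int_{\mathbb R}e^{i(x-v)\cdot\xi_I(z)}F(z)\,dz.$$

Here $J$ is a panel or the whole side, and $P$ is a polynomial of degree at most $n$ with tame coefficients. Up to sign, $F$ is the product of $F_{I,v}$, $\chi a\tau_I'$ and a factor $e^{-\nu t'}$ with $t'\ge0$. By Lemma 5.1(b) and (5.3), $\|F\|_{\kappa_j,3n+3}$ is at most a tame multiple of $B$.

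We first pass to the frame for $\gamma'$ with origin $y$ and axes $\omega(\alpha)$, $\omega(\alpha+\pi/2)$. If $\alpha=0$, the form of $U$ is unchanged. Otherwise $I$ is bounded, and in the new frame the angles $\theta_I(z)$ become $\theta_I(z)-\alpha$. They fill an arc of the same length between consecutive points of $\Theta$, lying in $(0,\pi)$ or in $(-\pi,0)$.

In the first case $U$ keeps its form, with a different long interval. In the second case it does so, for $x$ on the line of $\gamma'$, after we reflect $v$ in that line and replace $z$ by $-z$. Renaming the interval and dropping the subscript $I$, we have

$$U(t)=\int_{\mathbb R}e^{it\tau(z)}e^{-iv\cdot\xi(z)}F(z)\,dz,\qquad v\in\mathcal I_{n,2j+1}.$$

Next we absorb $P$. Integration by parts shows that $tU(t)$ has the same form, with $F$ replaced by

$$i(F/\tau')'+(v\cdot\xi')F/\tau'.\tag{5.4}$$

We have $|v|\le Cnk$ and $|\xi'|\le Ce^{|\operatorname{Re}z|}$. By Lemma 5.1(a) and Cauchy's estimate, (5.4) is bounded from $\|\cdot\|_{\kappa',\beta}$ to $\|\cdot\|_{\kappa'-\rho,\beta-3}$ with tame norm. After at most $n$ applications we may assume that $P=1$ and that $\|F\|_{\kappa_{j+1}+3\rho,\,3}$ is at most a tame multiple of $B$.

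Finally let $J=(t_1,t_2)$, and let $\sigma=\tau_{I'}(z')$ be real, with $I'$ long. The Fourier transform of $1_JU$ at $\sigma$ is

$$\int_{\mathbb R}\frac{e^{it_2(\tau(z)-\sigma)}-e^{it_1(\tau(z)-\sigma)}}{i(\tau(z)-\sigma)}\,e^{-iv\cdot\xi(z)}F(z)\,dz.$$

If $I'=I$, we indent the contour above the removable singularity at $z=z'$. We then separate the two exponentials. The one belonging to the node $v'=(t_l,0)$ contributes

$$\pm e^{-iv'\cdot\xi_{I'}(z')}\int\frac{e^{i(v'-v)\cdot\xi(z)}F(z)}{i(\tau(z)-\tau_{I'}(z'))}\,dz.\tag{5.5}$$

Move this contour to the line $\operatorname{Im}z=\pm(\kappa_{j+1}+\rho)$, on the side given by Lemma 5.1(c). By Lemma 5.1(a), the new integral is holomorphic for $|\operatorname{Im}z'|<\kappa_{j+1}$ and is bounded there by $CM^2\rho^{-1}\|F\|_{\kappa_{j+1}+3\rho,\,3}$. It is therefore an admissible amplitude for the point $v'$.

A pole is crossed only if $I'=I$, and then either for all real $z'$ or for none. Its contribution is

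$$\pm2\pi e^{-iv\cdot\xi(z')}F(z')/\tau'(z'),$$

which gives an admissible amplitude for the point $v$.

*Case 2: $I$ is unbounded and $\alpha\ne0$.* We integrate in $t$ directly. The transform at $\tau_{I'}(z')$ is a difference, over the two endpoints $v'$ of $\gamma'$, of the terms

$$e^{-iv'\cdot\xi_{I'}(z')}\int_{\mathbb R}\frac{e^{i(v'-v)\cdot\xi_I(z)}e^{-\nu v_2'}F(z)}{i(\tau_I(z)\cos\alpha+Z\sin\alpha-\tau_{I'}(z'))}\,dz.\tag{5.6}$$

Here $F=\pm\chi a\tau_I'F_{I,v}$. The prefactor is written in the frame for $\gamma'$, and the integrand in the frame of (4.2). By Lemma 5.1(d), the integral is an admissible amplitude for $v'$.

Summing all the terms gives (5.2) in one frame, with points in $\mathcal I_{n,2j+1}$. Hence (5.2) holds in every frame with points in $\mathcal I_{n,2j+2}$. ∎

The partition $\Sigma$ is never refined in this argument. Each step costs only two reflections and a loss of $\kappa/(2m)$ in the width of the strip, which is why we can afford polylogarithmically many steps.

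Define $\tilde{\mathbf f}_j$ by the recursion of Lemma 4.2, with $\tilde{\mathcal T}$ in place of $\mathcal T$ and $\tilde{\mathbf f}_0=\mathbf f_0$. By Lemmas 4.1 and 5.3 and induction,

$$\|\mathbf f_j-\tilde{\mathbf f}_j\|_{H^{s_j}}\le B_1\eta,\qquad0\le j\le m,\tag{5.7}$$

where $B_1$ is tame and independent of $\eta$, $n$ and $M$. By Proposition 5.4, the entries of $\tilde{\mathbf f}_j$ have type $j$ and tame size.

In Lemma 4.2(3) we now replace $\mathbf f_j$ by $\tilde{\mathbf f}_j$ and insert $\chi$ in the potentials. The resulting $L^2$ error is $\eta$ times a tame number independent of $\eta$, $n$ and $M$. Choosing $\eta$ accordingly and recalling (4.1), we obtain the following.

**Corollary 5.5.** *The density $\phi_\pm$ is within $3\varepsilon/4$ of a function which, on each cell, is a tame combination of $e^{id\cdot x}$ and functions*

$$H(x)=\int_{\mathbb R}e^{i(x-v)\cdot\xi_I(z)}e^{-\nu(z)x_2}F(z)\,dz.\tag{5.8}$$

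*Each $H$ is written in a frame in which $x_2>0$ on the cell. Here $v\in\mathcal I_n$, the interval $I$ is long, and $\|F\|_{\kappa/2,1}$ is tame.*

## 6. Approximation and computation

Call a function *approximable* if, for any prescribed tolerance with tame reciprocal, it is within that tolerance of $V_p$ in $L^2(\Gamma)$ for some moderate $p$. This property is preserved by tame combinations. It is also preserved by multiplication by a tame piecewise polynomial of moderate degree on a mesh $\mathcal M_{p'}$ with $p'$ moderate.

We use the following consequence of (A1).

**(A4)** Let $(X,Y)$ be Cartesian coordinates centred at a point of $\mathcal I_n$, with axis directions in $\Theta^*_{p'}$ for a moderate $p'$. Let $\Psi$ be one of the phases of $V_{p'}$. Suppose that $a$ is holomorphic for $|\arg X|,|\arg Y|<c$, and is bounded there by $B(1+(|X|+|Y|)^{-1})^j$, with $B$ tame and $j$ moderate. Suppose also that $a$ is tame on a region of the quadrant $X,Y>0$ that is a union of elements of $\mathcal M_{p'}$. Then $ae^{i\Psi}$, restricted to this region, is approximable.

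To see this, approximate by zero where $\min(X,Y)<2^{-l}k$, with $l$ moderate and large. The rest is covered by dyadic rectangles bounded by mesh lines. On a fixed relative complex neighbourhood of each rectangle $a$ is tame, so Chebyshev interpolation of moderate degree suffices.

**Lemma 6.1.** *Each function (5.8), restricted to its cell, is approximable.*

*Proof.* Suppose first that $I$ is unbounded, and put $X=x_1-v_1$. Then

$$H=e^{\pm iX}\int_{\mathbb R}\exp(\pm iXe^z-\nu x_2)F(z)\,dz.\tag{6.1}$$

For $X$ of a fixed sign, move the contour to whichever of the lines $\operatorname{Im}z=\pm\kappa/4$ makes the exponential decay. The integral is then holomorphic and tame for $X$ within angle $\kappa/4$ of its half-axis and $|\arg x_2|<\pi/4$. The lines $X=0$ and $x_2=0$ each pass through a point of $\mathcal I_n$, so the argument for (A4) applies.

Now let $I$ be bounded. Then

$$H=\int_{\theta_1}^{\theta_2}e^{i(x-v)\cdot\omega(\theta)}e^{-\nu x_2}G(\theta)\,d\theta,\qquad G=F/\theta_I'.$$

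By (A3), $G$ and $\nu$ are holomorphic on the disc of radius $c\operatorname{dist}(\theta,\{\theta_1,\theta_2\})$ about each $\theta\in(\theta_1,\theta_2)$. On these discs $G$ is tame and $|\arg\nu|\le\pi/4$.

Cut $(\theta_1,\theta_2)$ at the points $\theta_1+2^{-l}$ and $\theta_2-2^{-l}$, $0\le l\le l_0$. Discard the pieces of length at most $2^{-l_0}$, and discard the strip $x_2<2^{-l_0}k$. For moderate $l_0$ the error is as small as required.

Each remaining piece $(\theta',\theta'')$ is no longer than its distance from $\theta_1$ and from $\theta_2$. On its product with a dyadic interval in $x_2$, (A1) approximates $e^{-\nu x_2}G(\theta)$ by a polynomial in $(\theta,x_2)$ of moderate degree, with tame coefficients. It therefore suffices to show that

$$H_j(x):=\int_{\theta'}^{\theta''}\theta^je^{ir\cos(\theta-\vartheta)}\,d\theta,\qquad x-v=r\omega(\vartheta),$$

is approximable for moderate $j$.

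The lines through $v$ parallel or perpendicular to $\omega(\theta')$ or $\omega(\theta'')$ are mesh lines. Fix one of the sectors they form, and a bounded continuous branch of $\vartheta$ on it. Split the integral at the point, if there is one, where $\theta-\vartheta\in\pi\mathbb Z$. Whether this point exists depends only on the sector. After the substitution $u=\cos(\theta-\vartheta)$, each part becomes

$$\pm\int_{u_1}^{u_2}e^{iru}f(u)\,du,\qquad f(u)=\frac{(\vartheta+2\pi l\pm\arccos u)^j}{\sqrt{1-u^2}},$$

where $l$ is a bounded integer and the limits are among $\pm1$, $\cos(\theta'-\vartheta)$ and $\cos(\theta''-\vartheta)$. Deforming into the upper half-plane expresses this integral as $E(u_1)-E(u_2)$, where

$$E(u)=ie^{iru}\int_0^\infty e^{-rt}f(u+it)\,dt.\tag{6.2}$$

The phase $ru$ equals $\pm|x-v|$, $(x-v)\cdot\omega(\theta')$ or $(x-v)\cdot\omega(\theta'')$. All of these occur in $V_p$, up to additive constants.

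It remains to check the hypotheses of (A4) for the integral in (6.2). Use coordinates $(X,Y)$ centred at $v$, with the $X$-axis parallel to $\omega(\theta')$, or to $\omega(\theta'')$ for the last kind of limit. Orient them so that $X,Y>0$ on the sector. Then

$$r=(X^2+Y^2)^{1/2},\qquad \vartheta=\text{const}\pm\arctan(Y/X),\qquad u=\pm1\ \text{ or }\ u=\pm(1+Y^2/X^2)^{-1/2}.$$

These functions continue holomorphically to $|\arg X|,|\arg Y|<\pi/16$. There $\operatorname{Re}r\ge c(|X|+|Y|)$ and $\vartheta$ is bounded, and in the second case $|u|<1$. So the path $u+it$ never meets the cuts $(-\infty,-1]$ and $[1,\infty)$ for $t>0$. Since $|1-w^2|\ge|\operatorname{Im}w|$ for all complex $w$,

$$|f(u+it)|\le(C(1+t))^j\,|t+\operatorname{Im}u|^{-1/2}.$$

The integral in (6.2) is thus holomorphic and bounded by $\big(C(j+1)(1+1/|r|)\big)^{j+1}$.

To handle the neighbourhood of $v$, discard a small mesh square about $v$ before splitting $H_j$. This is harmless because $|H_j|\le\pi^{j+1}$. On the rest of the sector the integral in (6.2) is tame, and (A4) completes the proof. ∎

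*Proof of Theorem 1.3.* Corollary 5.5 and Lemma 6.1 give an element of $V_p$ within $\varepsilon$ of $\phi_\pm$, with $p$ moderate. Here we use that the $L^2$ norm dominates the $H^{-1/2}$ norm. The spaces are nested, and their dimension is bounded in Lemma 2.2. Undoing the scaling of §2.3 finishes the proof. ∎

*Proof of Corollary 1.4.* Take $\varepsilon=4k\exp(-p^{1/A})$ in Theorem 1.3 if this number is at most $1$. Otherwise use $w=0$ and $\|\phi\|_{H^{-1/2}}\lesssim1$. In both cases the best approximation error is $\lesssim\exp(-p^{1/A})$. Now apply Céa's lemma with (2.1), and use $N\le Ap^A$. ∎

*Proof of Theorem 1.5.* We return to the scaled variables. The coefficients in §§3–5 are explicit, and the finite sets of Definition 1.2 can be listed in moderately many operations. We must compute the amplitudes, the element of $V_p$, and the far field.

*The amplitudes.* Let $Q$ be a moderate integer, chosen last. An amplitude enters the next step of the recursion only after multiplication by $\chi$. By the first inequality in (5.3), neglecting it for $|\operatorname{Re}z|>\log(MQ^2)$ causes an error that is at most a tame multiple of $e^{-Q}$.

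We store an amplitude of type $j$ on the rectangle

$$|\operatorname{Re}z|\le\log(MQ^2),\qquad|\operatorname{Im}z|\le\kappa_j-\rho,$$

as follows. Cover the rectangle by moderately many discs of radius $\rho/4$ centred in it. For each disc, record the polynomial that interpolates the amplitude at $Q$ equally spaced points on the concentric circle of radius $\rho/2$. By Cauchy's estimates, these polynomials give the amplitude and its first $n$ derivatives. The error is at most a tame multiple of $Q^C(2^{-Q}+\eta')$, where $\eta'$ is the error in the interpolated values.

By the proof of Proposition 5.4, a value of a new amplitude is a sum of terms of two kinds.

- The first kind is an explicit differential expression of order at most $n$ in an old amplitude. It is evaluated from (5.4) by arithmetic with truncated power series.
- The second kind is an integral (5.5) or (5.6). In (5.6), as in (5.5), we move the contour to the side given by Lemma 5.1(c), which Lemma 5.1(d) permits. Within distance $\rho/2$ of the shifted contour the exponential factors are bounded by $1$. The integrand is then holomorphic and bounded by a tame multiple of $e^{-|\operatorname{Re}z|}$, so (A2) applies.

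Each of the $m$ steps therefore takes moderately many operations. It multiplies existing errors by at most $B_2Q^C$ and adds an error of at most $B_2Q^Ce^{-cQ}$, where $B_2$ is tame and independent of $Q$. A moderate $Q$ makes the final error smaller than any prescribed tolerance with tame reciprocal.

*The element of $V_p$.* The approximations in Lemma 6.1 are interpolants. They require values of the stored amplitudes and of the integrals (6.1) and (6.2) at real points. We evaluate (6.1) by (A2) on the shifted contour. We evaluate (6.2) by (A2) in the variable $\log t$, since for real $u$ and $r$ its integrand continues to $|\arg t|<\pi/4$ with the same kind of bound.

*The far field.* By (4.1), it suffices to compute $\hat w_j(\zeta)$ for $|\zeta|\le1$ to a prescribed tolerance with tame reciprocal. We use the decomposition of $w_j$ in the proof of Lemma 4.2. The terms $1_\Omega e^{id\cdot x}$ have elementary transforms.

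For a term $1_\Omega h$ with $\lambda'=i\mu$, Green's formula expresses

$$(|\zeta|^2-1-i\mu)\,\widehat{1_\Omega h}(\zeta)$$

through values $\hat f(\tau)$, where $f$ is an entry of $\mathbf f_j$ and $\tau\in[-1,1]$ is a tangential component of $\zeta$. The prefactor has modulus at least $\delta$.

By the choice of $M$ in Lemma 5.3, moving $\tau$ by at most $\eta$ brings it into the stored range of a long interval. The Lipschitz constant of $\hat f$ is tame and independent of $\eta$. We then replace $f$ by the corresponding entry of $\tilde{\mathbf f}_j$, using (5.7), and evaluate (5.2). The total error is $\eta$ times a tame number independent of $\eta$, plus the storage error. Choosing $\eta$ and then $Q$ completes the proof. ∎

**Remark 6.2.** The functions in $V_p$ are discontinuous, which is why the sound-hard error is measured in $L^2(\Gamma)$. The space can still be used in a Galerkin method for that problem, namely for the regularised equation $A_+w=g$. By (3.1) and (3.2), the quasi-optimality constant in $L^2$ is at most $\sqrt2/\delta$. The proof above approximates $A_+^{-1}g$ to any tolerance with tame reciprocal, so a moderate $p$ again gives error $\varepsilon$.

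**Remark 6.3.** The exponent $A$ produced by the proof is large, and it grows with $q$ and with the number of edges. We have not tried to optimise it, and we do not claim that $V_p$, which is highly redundant, is practical as it stands.

**Remark 6.4.** For irrational angles the reflections generate infinitely many directions, and the count in Lemma 2.2 fails. We do not know whether a bound polylogarithmic in $k/\varepsilon$ holds for such screens, or for screens with curved edges.
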